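\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\YY}{\mathcal Y}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\far}{\mathrm f}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cen}{cen}

\begin{document}
\title{A sharp criterion for large deviations in sparse systems of moving particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the empirical measure of isolated $k$-particle clusters in a
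Poisson system of moving particles, with $nr_n^d\to0$ and
$n^kr_n^{d(k-1)}\to\infty$. Duan et al.\ proved a large deviation principle
with relative entropy as rate function, assuming a tail bound on the range of
a path and, for slowly decaying tails, restrictions on $r_n$. We determine
exactly for which path laws and which sequences $(r_n)$ this principle holds.
In particular, it holds for every sparse sequence if and only if the volume of
the sausage around a path has a finite exponential moment. This covers
Brownian motion in all dimensions. If the volume has finite mean but the
criterion fails, the large deviations are those of a Poisson process with
random intensity. We compute the resulting rate function for a class of
examples, some of them Gaussian.
\end{abstract}
\maketitle

\section{Introduction}

In a dilute particle system, clusters of a fixed size are rare and nearly
independent, so one expects them to have the large deviations of a Poisson
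process. For static particles, Hirsch and Owada \cite{HO} proved this large
deviation principle (LDP). Later work on the static model treats lower tails
of more general functionals \cite{HW}, moderate deviations \cite{ST} and the
dense regime \cite{HO2}.

Duan, De Dios Andres, Pandey, Ramos Docampo, St\"adler and Hirsch \cite{D}
extended the LDP to particles that follow trajectories $X_i+r_n\Gamma_i(t)$ on
the $d$-dimensional torus. The speed is $\rho_{k,n}=n^kr_n^{d(k-1)}$, and the
rate function is the entropy relative to a measure $\tau_k$ on cluster shapes.
They assume that $R(\Gamma)=\sup_t|\Gamma(t)|$ satisfies
\begin{equation}\label{eq:tail}
\Q(R>u)\le Ce^{-cu^\alpha},\qquad u\ge0,
\end{equation}
under the path law $\Q$. If $\alpha<d$, they also require
$\rho_{k,n}r_n^\alpha\log n\to0$ and $nr_n^d=O(n^{-\eps_0})$ for some
$\eps_0>0$. For example, with Brownian paths, $d=3$, $k=2$ and $r_n=n^{-a}$,
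the sparse regime is $1/3<a<2/3$, and their theorem covers $a>2/5$. We know of
no stronger result for this model.

It is natural to ask whether the LDP holds whenever $\tau_k$ is finite. We
show that it does not, and we characterize the cases in which it does. The
obstruction is that a few trajectories can sweep out a positive fraction of
the torus and destroy the isolation of the clusters there. The relevant
quantity is therefore the volume swept out by a path. Such sausage volumes
also govern detection times in mobile geometric graphs \cite{PSSS}, and the
failure of the LDP resembles the single big jump of subexponential sums
\cite{N}. Our contributions are the following.
\begin{enumerate}
\item For an arbitrary path law and an arbitrary sparse sequence, we give a
necessary and sufficient condition for the LDP of \cite{D}
(Theorem~\ref{thm:main}). Their free energy formulas hold under the same
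condition (Theorem~\ref{thm:free}).
\item We deduce that no restriction on $r_n$ is needed precisely when the
sausage volume has an exponential moment (Corollary~\ref{cor:all}). Under
\eqref{eq:tail} with $\alpha<d$, we find the optimal restriction, including
the constant (Corollary~\ref{cor:range}).
\item Whenever $\tau_k$ is finite, we reduce the large deviations to those of
the volume blocked by the trajectories (Theorem~\ref{thm:mix}). We solve this
covering problem for a class of examples (Theorem~\ref{thm:cube}), though not
for general $\Q$.
\end{enumerate}

From \cite{HO,D} we take the approximation by independent blocks. From
\cite{D} we also take the splitting into short and far trajectories, and the
use of the Mecke formula for disjoint clusters. In \cite{D} the far
trajectories are shown to be negligible, which is false in our generality. We
condition on them instead. The remaining clusters then behave like a Poisson
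process restricted to the unblocked region, uniformly in the conditioning.

Section~\ref{sec:model} contains the model and the results. In
Section~\ref{sec:red} we state four propositions and derive the LDPs from
them. The propositions are proved in Sections~\ref{sec:geo}--\ref{sec:loc}.
Section~\ref{sec:free} treats the free energy, and Section~\ref{sec:ex} the
corollaries and examples.

\section{Model definition and main results}\label{sec:model}

We use the model of \cite{D}. Fix $d\ge1$, $k\ge2$ and $L>0$. Let
$\pi:\R^d\to\T:=\R^d/\mathbb Z^d$ be the projection, let $B_u\subset\R^d$ be
the closed ball of radius $u$ about the origin, and write $|A|$ for the volume
of a set. Given $r=r_n>0$, put $s:=nr^d$ and $\rho:=\rho_{k,n}=n^kr^{d(k-1)}$.
We call $(r_n)$ \emph{sparse} if $s\to0$ and $\rho\to\infty$, and we assume
this throughout. Then $\rho r^d=s^k\to0$ and $n/\rho=s^{1-k}\to\infty$.

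Let $\Q$ be any probability measure on
$\mathcal C_0:=\{\gamma\in C([0,1],\R^d):\gamma(0)=0\}$. The particles form a
Poisson process $\PP_n=\{(X_i,\Gamma_i)\}_{i\le N}$ on $\T\times\mathcal C_0$
with intensity $n\,dx\,\Q(d\gamma)$, and $(x,\gamma)$ is at $x+r\gamma(t)$ at
time $t$. Two particles \emph{meet} if their distance is at most $Lr$ at some
time. A set of $k$ particles is \emph{connected} if its diameter is at most
$Lr$ at some time. It is a \emph{cluster} if, in addition, none of its members
meets a particle outside the set. Let $\II(\PP_n)$ be the family of clusters.

The shape space $E_k$ consists of the tuples
$z=(z_1,\dots,z_k)\in C([0,1],\R^d)^k$ with $\sum_jz_j(0)=0$, taken modulo
permutations. It is Polish under
$d_E(z,z'):=\min_\sigma\max_j\|z_j-z'_{\sigma(j)}\|_\infty$. Put
$\|z\|:=d_E(z,0)$ and $E_k^M:=\{z:\|z\|\le M\}$. The map $\cen$ sends $k$
Euclidean paths to $E_k$ by subtracting the barycenter of their starting
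points. To define the shape $\sh_n(\YY)$ of a $k$-set, lift its trajectories
so that they start in $x_1+[-\frac12,\frac12)^d$, where $x_1$ is the starting
point of the first one in a fixed Borel order. Then divide by $r$ and apply
$\cen$. The empirical measure and the reference measure are
\[
\xi_n:=\frac1\rho\sum_{\YY\in\II(\PP_n)}\delta_{\sh_n(\YY)},\qquad
\tau(A):=\frac1{k!}\,\E\int\one\big\{(y_j+\Gamma_j)_{j\le k}
\text{ connected},\ \cen(y_j+\Gamma_j)_{j\le k}\in A\big\}\,dy_2\cdots dy_k.
\]
Here $y_1=0$, the $\Gamma_j$ are independent with law $\Q$, and Euclidean
paths are connected if their diameter is at most $L$ at some time. In \cite{D}
these measures are called $\xi_{k,n}$ and $\tau_k$.

Write $\mu(f):=\int f\,d\mu$. The space $M_f(E_k)$ of finite measures carries
the topology and the $\sigma$-field generated by the maps $\mu\mapsto\mu(f)$
with $f$ bounded and measurable. This is the $\tau$-topology. Put
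$h(\mu\mid\sigma):=\sigma(\varphi\log\varphi-\varphi+1)$ if
$\mu=\varphi\sigma$, and $h(\mu\mid\sigma):=\infty$ if $\mu\not\ll\sigma$. All
LDPs below have speed $\rho$. We say that the \emph{entropy LDP} holds if
$(\xi_n)$ satisfies the LDP on $M_f(E_k)$ with good rate function
$h(\,\cdot\mid\tau)$.

For $\gamma\in\mathcal C_0$ and $z\in E_k$, define the sausage volume and the
blocked set by
\[
V(\gamma):=\big|\gamma([0,1])+B_L\big|,\qquad
S_n(\gamma,z):=\bigcup_{j\le k}\bigcup_{t\in[0,1]}
\pi\big(r(\gamma(t)-z_j(t)+B_L)\big).
\]
A particle $(y,\gamma)$ meets one of the trajectories $x+rz_j$ if and only if
$x\in y+S_n(\gamma,z)$. Set
\[
w_{n,M}(\gamma):=\int_{E_k^M}|S_n(\gamma,z)|\,\tau(dz).
\]
One may think of $\rho w_{n,M}(\gamma)$ as the mean number of clusters with
shape in $E_k^M$ that one particle with path $\gamma$ destroys.

\begin{theorem}[Criterion for the entropy LDP]\label{thm:main}
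For every path law $\Q$ and every sparse sequence $(r_n)$, the following are
equivalent.
\begin{enumerate}
\item[(i)] The entropy LDP holds.
\item[(ii)] $\tau(E_k)<\infty$ and $\rho^{-1}\log\P(\xi_n=0)\to-\tau(E_k)$.
\item[(iii)] $\E_\Q V<\infty$ and
\begin{equation}\label{eq:crit}
\lim_{n\to\infty}n\,\E_\Q\big[w_{n,M}\,e^{\theta\rho w_{n,M}}\big]=0
\qquad\text{for all }M>0\text{ and }\theta\in(0,1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[The whole sparse regime]\label{cor:all}
The entropy LDP holds for every sparse sequence if and only if
$\E_\Q e^{bV}<\infty$ for some $b>0$. This is the case under \eqref{eq:tail}
with $\alpha\ge d$. It is also the case, in every dimension, if $\Gamma$ is
the sum of a constant multiple of Brownian motion and a path whose length has
a finite exponential moment.
\end{corollary}

The last class contains the Ornstein--Uhlenbeck--Brownian model used in the
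simulations of \cite{D}. For $0<\alpha<d$, put
$\kappa:=\sup_{a>0}a^{-\alpha}|\pi(B_a)|\in(0,\infty)$.

\begin{corollary}[Optimal scale condition]\label{cor:range}
Assume \eqref{eq:tail} with $0<\alpha<d$. The entropy LDP holds for every
sparse sequence with
\begin{equation}\label{eq:scale}
\limsup_{n\to\infty}\rho r^\alpha\le\frac{c}{\kappa\,\tau(E_k)}.
\end{equation}
For all $c>0$ and $0<\alpha<d$, there is a law satisfying \eqref{eq:tail} for
which it holds for no other sparse sequence.
\end{corollary}

The two corollaries contain \cite[Theorem~1]{D}. We point out that for
$\alpha<d$ the proof in \cite{D} appears to use only $\rho r^\alpha\to0$, so
we do not count that case as new.

To describe what happens when \eqref{eq:crit} fails, define the blocked volume
\[
p_n(z):=\Big|\bigcup_{i\le N}\big(X_i+S_n(\Gamma_i,z)\big)\Big|,\qquad z\in E_k.
\]
The assumption $\E_\Q V<\infty$ in the next two results is equivalent to
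$\tau(E_k)<\infty$, by Proposition~\ref{pr:geo} below.

\begin{theorem}[General LDP]\label{thm:mix}
Let $\E_\Q V<\infty$. Every subsequence has a further subsequence along which
$(p_n)$ satisfies an LDP in $L^1(\tau)$ with some good rate function $J$.
Along any such subsequence, $(\xi_n)$ satisfies the LDP with good rate
function
\[
I(\mu)=\min_{0\le p\le1}\big\{J(p)+h(\mu\mid(1-p)\tau)\big\},
\]
where $p$ ranges over functions in $L^1(\tau)$. Moreover, $J(0)=0$, so the
lower bound of the entropy LDP always holds.
\end{theorem}

For bounded measurable $g:E_k\to[0,\infty)$, put
\[
G_n(g):=\E\prod_{\YY\in\II(\PP_n)}g(\sh_n(\YY)),\qquad
\Psi_n(g):=\frac1\rho\log\E\exp\big\{\rho\,\tau\big((g-1)(1-p_n)\big)\big\}.
\]
With $g=e^{-\beta W}$, the quantity $G_n(g)$ is the partition function of a
cluster energy $W$ that is bounded below and may take the value $+\infty$.
Thus the next result extends \cite[Corollary~2 and Theorem~3]{D}.

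\begin{theorem}[Free energy]\label{thm:free}
If $\E_\Q V<\infty$, then $\rho^{-1}\log G_n(g)-\Psi_n(g)\to0$. If
\eqref{eq:crit} also holds, then $\rho^{-1}\log G_n(g)\to\tau(g-1)$.
\end{theorem}

Finally, we compute $I$ in a class of examples. By a \emph{Peano curve} we
mean a path $\phi\in\mathcal C_0$ with image $[0,1]^d$ for which $[0,1]$ has
arbitrarily fine finite subdivisions into closed intervals whose images are
nondegenerate axis-parallel cubes. The classical construction provides one in
every dimension \cite{M}.

\begin{theorem}[Explicit rate function]\label{thm:cube}
Suppose either that $d=1$, or that $\Gamma=U\phi$ for a real random variable
$U$ and a Peano curve $\phi$. Let $Z$ be the side length of the cube
$\Gamma([0,1])$. Assume that $\log\Q(Z>u)\sim-cu^\alpha$ with $c>0$ and
$0<\alpha<d$, and that $\rho r^\alpha\to\lambda\in(0,\infty]$. Then $(\xi_n)$
satisfies the LDP with good rate function
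\[
I(\mu)=\min_{q\in[0,1]}\Big\{\frac c\lambda\,q^{\alpha/d}+h(\mu\mid(1-q)\tau)\Big\},
\]
and $\rho^{-1}\log G_n(g)\to\max\{\tau(g-1),-c/\lambda\}$. In particular, the
entropy LDP holds if and only if $\lambda\tau(E_k)\le c$.
\end{theorem}

Taking $U$ standard normal shows that the entropy LDP can fail for Gaussian
paths in every dimension $d\ge3$. By interlacing two sequences $(r_n)$ with
different values of $\lambda>c/\tau(E_k)$, one sees that the subsequences in
Theorem~\ref{thm:mix} cannot be avoided.

\section{Reduction to the blocked volume, Poisson approximation and localization}
\label{sec:red}

Put $a_n:=1/\lceil r^{-1}s^{1/(2dk)}\rceil$, $\ell_n:=a_n/r$ and
$v_n:=\ell_n^{1/2}$. Since $r^{-1}s^{1/(2dk)}\ge n^{1/d}$ for $s\le1$, we have
$a_n\to0$ and $\ell_n\sim s^{-1/(2dk)}$. Hence
\begin{equation}\label{eq:scales}
v_n\to\infty,\qquad v_n/\ell_n\to0,\qquad s\ell_n^{dk}\to0,\qquad
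\rho a_n^d\le na_n^d=s\ell_n^d\to0.
\end{equation}
Estimates are always meant for large $n$. Divide $\T$ into half-open cubes of
side $a_n$, called \emph{blocks}. These are much smaller than the blocks of
\cite{D}, and most of them are empty.

A particle is \emph{short} if $R(\gamma)\le v_n$, and \emph{far} otherwise.
The short and the far particles form independent Poisson processes. Define
$p_n^\omega$ like $p_n$, but from a finite configuration $\omega$ of
particles, and write $p_n^\far$ when $\omega$ is the far process. Let $\BB_n$
be the family of connected $k$-sets that consist of all the short particles
starting in some block, and whose members meet no far particle. Put
\[
\eta_n:=\frac1\rho\sum_{\YY\in\BB_n}\delta_{\sh_n(\YY)}.
\]
We write $\P^\omega$ and $\E^\omega$ when the far process is fixed to be
$\omega$. If $\tau$ is finite, let $\KK\subset L^1(\tau)$ be the set of
$(d/L)$-Lipschitz functions from $E_k$ to $[0,1]$. It is compact, by a
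diagonal argument on a countable dense set and dominated convergence.

\begin{proposition}[Geometric estimates]\label{pr:geo}
We have $\tau(E_k)>0$, and $\tau(E_k)<\infty$ if and only if $\E_\Q V<\infty$.
In that case every $p_n^\omega$ belongs to $\KK$, we have $\E\tau(p_n)\to0$,
and there are $\eps_n\to0$ with $\P(\|p_n-p_n^\far\|_1>\eps_n)\le(e/4)^n$.
\end{proposition}

In the next three propositions we assume $\E_\Q V<\infty$.

\begin{proposition}[Cost of blocking]\label{pr:cost}
Condition \eqref{eq:crit} holds if and only if
$\log\E e^{\rho\tau(p_n)}=o(\rho)$.
\end{proposition}

\begin{proposition}[Poisson approximation]\label{pr:poi}
For every bounded measurable $f$,
\[
\sup_\omega\Big|\frac1\rho\log\E^\omega e^{\rho\eta_n(f)}
-\tau\big((e^f-1)(1-p_n^\omega)\big)\Big|\to0.
\]
\end{proposition}

\begin{proposition}[Spatial localization]\label{pr:loc}
For every $\theta>0$, we have
$\log\E e^{\theta\rho\|\xi_n-\eta_n\|_{\mathrm{TV}}}=o(\rho)$. In particular,
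$\xi_n$ and $\eta_n$ are exponentially equivalent in total variation.
\end{proposition}

We also use three standard facts about a finite measure $\sigma$ and random
finite measures $\nu_n$ on $E_k$. Test functions are bounded and measurable.

(F1) We have $h(\mu\mid\sigma)=\sup_f\{\mu(f)-\sigma(e^f-1)\}$. Hence
$h(\mu\mid(1-p)\tau)$ is jointly lower semicontinuous on $M_f(E_k)\times\KK$,
and $e^f-1\ge-1$ gives
\begin{equation}\label{eq:hh}
h(\mu\mid\tau)\le h(\mu\mid(1-p)\tau)+\tau(p).
\end{equation}

(F2) An LDP for $(\nu_n)$ with a good rate function is equivalent to the
contracted LDPs for all vectors $(\nu_n(f_1),\dots,\nu_n(f_m))$. Indeed, the
lower bound is local. For the upper bound, a compact level set that avoids a
closed set is covered by finitely many basic open sets that avoid it. By
\cite[Theorem~4.2.13]{DZ}, such an LDP is therefore preserved under
exponential equivalence in total variation.

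(F3) If $\rho^{-1}\log\E e^{\rho\nu_n(f)}\to\sigma(e^f-1)$ for all $f$, then
$(\nu_n)$ satisfies the LDP with good rate function $h(\,\cdot\mid\sigma)$.
Indeed, the limit is finite and smooth on finite-dimensional subspaces. So
\cite[Corollary~4.6.11]{DZ} gives an LDP in the algebraic dual of the test
functions, with good rate function $x\mapsto\sup_f\{x(f)-\sigma(e^f-1)\}$.
Where this is finite, testing with large multiples of $f\le0$ and of $\one_A$
shows that $x$ is positive and that $x(\one_A)\to0$ as $\sigma(A)\to0$. Thus
$x$ is a finite measure, and (F1) and (F2) apply.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Since $p_n$ takes values in the compact metric space $\KK$, the subsequences
exist by \cite[Lemma~4.1.23]{DZ}. Fix one. Then $J=\infty$ outside $\KK$, and
$J(0)=0$ because $p_n\to0$ in probability. By Proposition~\ref{pr:geo},
$(p_n^\far)$ satisfies the same LDP. Write $h_p:=h(\,\cdot\mid(1-p)\tau)$. By
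(F1), the set $\{(\mu,p):J(p)+h_p(\mu)\le b\}$ is a closed subset of the
compact set $\{h_0\le b+\tau(E_k)\}\times\KK$. So the minimum defining $I$ is
attained, and $I$ is good. By Proposition~\ref{pr:loc} and (F2), it suffices
to prove the LDP for $(\eta_n)$. We follow the argument for mixtures from
\cite{DiZ,B}.

If $p_n^{\omega_n}\to p$ along a subsequence, then Proposition~\ref{pr:poi}
and (F3) show that the laws of $\eta_n$ under $\P^{\omega_n}$ satisfy the LDP
with rate function $h_p$ along it. Let $A\subseteq M_f(E_k)$ be measurable and
$p\in\KK$. Arguing by contradiction with a diagonal choice of $\omega_n$, we
obtain
\begin{align}
\lim_{\delta\downarrow0}\liminf_{n}\inf_{\omega:\|p_n^\omega-p\|_1<\delta}
\frac1\rho\log\P^\omega(\eta_n\in A)&\ge-\inf_{A^\circ}h_p,\label{eq:low}\\
\lim_{\delta\downarrow0}\limsup_{n}\sup_{\omega:\|p_n^\omega-p\|_1<\delta}
\frac1\rho\log\P^\omega(\eta_n\in A)&\le-\inf_{\bar A}h_p.\label{eq:up}
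\end{align}
Restricting to $\{\|p_n^\far-p\|_1<\delta\}$ and using \eqref{eq:low} gives
$\liminf\rho^{-1}\log\P(\eta_n\in A)\ge-J(p)-\inf_{A^\circ}h_p$ for every $p$.
This is the lower bound.

For the upper bound, cover $\KK$ by finitely many balls of radius $\delta$.
For one of these balls, $\limsup\rho^{-1}\log\P(\eta_n\in A)$ is unchanged if
we also require $p_n^\far$ to lie in the ball. Let $p$ be an accumulation
point of the corresponding centers as $\delta\downarrow0$. Then every ball
about $p$ has the same property. We shrink this ball and use \eqref{eq:up} and
the lower semicontinuity of $J$. This bounds the limit superior by
$-J(p)-\inf_{\bar A}h_p\le-\inf_{\bar A}I$.
\end{proof}

The next proof also uses Theorem~\ref{thm:free}, whose proof in
Section~\ref{sec:free} does not depend on Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tau(E_k)=\infty$, then $h(\,\cdot\mid\tau)\equiv\infty$ on $M_f(E_k)$,
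because an integrable density is below $1/2$ on a set of infinite measure. All
three statements then fail. So let $\tau$ be finite, that is,
$\E_\Q V<\infty$. Theorem~\ref{thm:free} with $g=0$ gives
\begin{equation}\label{eq:void}
\frac1\rho\log\P(\xi_n=0)=-\tau(E_k)+\frac1\rho\log\E e^{\rho\tau(p_n)}+o(1).
\end{equation}
Thus (ii) and (iii) are equivalent by Proposition~\ref{pr:cost}. Under (i),
the upper bound for the closed set $\{0\}$ shows that the left side of
\eqref{eq:void} has limit superior at most $-\tau(E_k)$. Since
$\tau(p_n)\ge0$, this gives (ii).

Assume (iii), and consider a subsequence as in Theorem~\ref{thm:mix}.
Varadhan's lemma and Proposition~\ref{pr:cost} give
$\sup_p\{\tau(p)-J(p)\}=0$. Hence $J(p)\ge\tau(p)$, and \eqref{eq:hh} yields
$I\ge h(\,\cdot\mid\tau)$. The opposite inequality follows from $J(0)=0$. So
every subsequence has a further subsequence that satisfies the entropy LDP,
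which proves (i).
\end{proof}

\section{Control of the blocked volume}\label{sec:geo}

We first record a form of Kneser's inequality for parallel sets \cite{K,S}.
Let $A^u$ be the closed $u$-neighborhood of $A$ with respect to any fixed
norm.

\begin{lemma}[Parallel sets]\label{lem:kneser}
If $A$ is a compact subset of $\R^d$ or $\T$ and $0<u\le v$, then
$|A^v|\le(v/u)^d|A^u|$.
\end{lemma}

\begin{proof}
Let $A$ be finite, and lift it periodically in the case of the torus. Assign
each point of $\R^d$ to the lexicographically first of its nearest points in
$A$. By the triangle inequality, the cell of $a$ is star-shaped about $a$. So
the dilation by $u/v$ about $a$ maps the part of the cell within distance $v$
of $a$ into the part within distance $u$. Summing over $a\in A$, with one lift
each, proves the claim. For compact $A$, apply this to a finite $\eps$-net in
$A$ with radii $u$ and $v+\eps$, and let $\eps\downarrow0$.
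\end{proof}

The set whose volume is $p_n^\omega(z)$ is the $Lr$-neighborhood of a compact
set. When $z$ is replaced by $z'$, this compact set moves by at most
$r\,d_E(z,z')$ in Hausdorff distance. Therefore
\begin{equation}\label{eq:comp}
p_n^\omega(z')\le\big(1+d_E(z,z')/L\big)^d\,p_n^\omega(z).
\end{equation}
In particular, this applies to $z\mapsto|S_n(\gamma,z)|$. Moreover,
$|S_n(\gamma,0)|\le r^dV(\gamma)$, with equality if $r(R(\gamma)+L)<1/2$. So
if $0<\tau(E_k^M)<\infty$, there are $c_M,C_M\in(0,\infty)$ such that, for all
$r>0$,
\begin{equation}\label{eq:wV}
c_M\,r^dV\,\one\{r(R+L)<1/2\}\le w_{n,M}\le C_M\,r^dV.
\end{equation}
We also have the inclusion
\begin{equation}\label{eq:ball}
S_n(\gamma,z)\subseteq\pi\big(B_{r(R(\gamma)+\|z\|+L)}\big).
\end{equation}

\begin{lemma}[Connected tuples]\label{lem:conn}
Fix $x_1\in\T$ and paths $\gamma_1,\dots,\gamma_k$, and let $Lr<1/2$. The set
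of $(x_2,\dots,x_k)$ for which $\{(x_j,\gamma_j)\}_{j\le k}$ is connected has
volume at most $2^{dk}|B_L|^{-1}r^{d(k-1)}\prod_jV(\gamma_j)$. The same bound
holds in $\R^d$ with $r=1$.
\end{lemma}

\begin{proof}
Let $A_j:=\pi(r(\gamma_j([0,1])+B_{2L}))$, so that $|A_j|\le2^dr^dV(\gamma_j)$
by Lemma~\ref{lem:kneser}. If the particles have diameter at most $Lr$ at time
$t$, then $\bigcap_j(x_j+A_j)$ contains the ball of radius $Lr$ about
$x_1+r\gamma_1(t)$. On the other hand,
$\int|\bigcap_j(x_j+A_j)|\,dx_2\cdots dx_k=\prod_j|A_j|$. Markov's inequality
gives the claim, and the Euclidean case is identical.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:geo}]
Lemma~\ref{lem:conn} gives $\tau(E_k)\le C(\E_\Q V)^k$. For the converse, let
$m$ be the least number of equal closed intervals into which $[0,1]$ can be
divided so that, on each of them, each of $\Gamma_1,\dots,\Gamma_{k-1}$ has an
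image of diameter at most $L/4$. By Lemma~\ref{lem:kneser}, one of these
intervals, $T$, satisfies $|\Gamma_k(T)+B_{L/4}|\ge4^{-d}V(\Gamma_k)/m$. Fix
$t_0\in T$, and suppose that
\[
y_j\in\Gamma_1(t_0)-\Gamma_j(t_0)+B_{L/4}\quad(1<j<k),\qquad
y_k\in\Gamma_1(t_0)-\Gamma_k(T)+B_{L/4}.
\]
Then, at some time in $T$, all the paths $y_j+\Gamma_j$ are within $L/2$ of
$\Gamma_1(t_0)$, so they are connected. Since $m$ is finite and independent of
$\Gamma_k$, we get $\tau(E_k)\ge c_0\,\E[1/m]\,\E_\Q V$ with $c_0>0$. This
proves the first two assertions.

Now let $\E_\Q V<\infty$. With $\delta=d_E(z,z')$, inequality \eqref{eq:comp}
gives $p_n^\omega(z')-p_n^\omega(z)\le1-(1+\delta/L)^{-d}\le d\delta/L$, so
$p_n^\omega\in\KK$. It also gives $\E p_n(z)\le s(1+\|z\|/L)^d\E_\Q V\to0$,
and hence $\E\tau(p_n)\to0$. Finally, $\P(N>2n)\le(e/4)^n$, and on
$\{N\le2n\}$ we have by \eqref{eq:ball}
\[
\|p_n-p_n^\far\|_1\le\eps_n:=\int\min\big\{1,\,2s|B_1|(v_n+\|z\|+L)^d\big\}\,\tau(dz).
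\]
This tends to zero by \eqref{eq:scales} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cost}]
Fix $M$ and $\theta\in(0,1)$, and write $w=w_{n,M}$. The union bound and
$p_n\le1$ give
\[
\tau(p_n)\le(1-\theta)\tau(E_k)+\tau(E_k\setminus E_k^M)+\theta\sum_{i\le N}w(\Gamma_i).
\]
By the Poisson exponential formula and $e^x-1\le xe^x$,
\[
0\le\frac1\rho\log\E e^{\rho\tau(p_n)}
\le(1-\theta)\tau(E_k)+\tau(E_k\setminus E_k^M)+n\E_\Q[we^{\theta\rho w}].
\]
Under \eqref{eq:crit}, we let $n\to\infty$, and then $\theta\uparrow1$ and
$M\uparrow\infty$. This proves one implication.

For the converse, we tilt the path law so that a small but positive volume is
blocked. The union bound is then nearly sharp. We may assume $\tau(E_k^M)>0$.
Averaging \eqref{eq:comp} over $E_k^M$ gives
\[
|S_n(\gamma,z)|\le Kw(\gamma)\quad\text{for }z\in E_k^M,\qquad
K:=(1+2M/L)^d/\tau(E_k^M).
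\]
For $t\in[0,\theta]$, put $b_n(t):=n\E_\Q[we^{t\rho w}]$. Let $\widetilde\P$
have density proportional to $\exp\{t\rho\sum_iw(\Gamma_i)\}$ with respect to
$\P$. Under $\widetilde\P$, the particles form a Poisson process with
intensity $ne^{t\rho w(\gamma)}dx\,\Q(d\gamma)$. Hence
$\widetilde\E\sum_iw(\Gamma_i)=b_n(t)$ and $\widetilde\E p_n(z)=1-e^{-m(z)}$,
where $m(z):=n\E_\Q[e^{t\rho w}|S_n(\Gamma,z)|]$. On $E_k^M$, the function $m$
is at most $Kb_n(t)$, and its $\tau$-integral is $b_n(t)$. Since
$1-e^{-m}\ge m(1-m)$, it follows that
$\widetilde\E\tau(p_n)\ge b_n(t)(1-Kb_n(t))$. The normalizing constant of
$\widetilde\P$ is at least one, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\frac1\rho\log\E e^{\rho\tau(p_n)}
\ge\widetilde\E\Big[\tau(p_n)-t\sum_iw(\Gamma_i)\Big]
\ge b_n(t)\big(1-\theta-Kb_n(t)\big).
\end{equation}
Suppose that \eqref{eq:crit} fails for $M$ and $\theta$. Then there is
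$0<\eps<(1-\theta)/K$ with $b_n(\theta)\ge\eps$ for infinitely many $n$. The
function $b_n$ is continuous because $w$ is bounded, and
$b_n(0)\le C_Ms\,\E_\Q V\to0$ by \eqref{eq:wV}. So for infinitely many $n$ we
can choose $t$ with $b_n(t)=\eps$. The right side of \eqref{eq:jensen} is then
a positive constant.
\end{proof}

\section{Poisson approximation}\label{sec:poi}

Each block contributes at most one atom to $\eta_n$, so the Laplace functional
can be computed directly.

\begin{proof}[Proof of Proposition~\ref{pr:poi}]
Call a block \emph{active} if exactly $k$ short particles start in it and they
are connected. By \eqref{eq:scales}, their lifts that start in the block stay
within distance $o(1)$ of each other. So torus and Euclidean distances agree,
and the trajectories are $x+rz_j$, where $x$ is the barycenter of the starting
points and $z$ is the shape. The substitution of $x$ and $y_j=(x_j-x_1)/r$ for
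the starting points $x_1,\dots,x_k$ has Jacobian $r^{d(k-1)}$. Thus the
probability that a block $Q$ is active with data in $dx\,dz$ equals
$\rho\one_Q(x)\chi_n(x,z)\,dx\,\tau(dz)$, where
\[
\chi_n(x,z):=e^{-na_n^d\Q(R\le v_n)}\prod_{j\le k}
\one\big\{x+rz_j(0)\text{ lies in the block of }x,\ R(z_j-z_j(0))\le v_n\big\}.
\]
Here blocks are regarded as subsets of $[0,1)^d$, and the addition is in
$\R^d$. For fixed $z$ and large $n$, we have
$\int(1-\chi_n)\,dx\le na_n^d+2d\|z\|/\ell_n\to0$. Hence
$\iint(1-\chi_n)\,dx\,d\tau\to0$.

Let $U^\omega(z):=\bigcup_{(y,\gamma)\in\omega}(y+S_n(\gamma,z))$. An active
block contributes to $\eta_n$ if and only if $x\notin U^\omega(z)$. The blocks
are independent under $\P^\omega$, so
$\E^\omega e^{\rho\eta_n(f)}=\prod_Q(1+u_Q)$, where
\[
u_Q:=\rho\int_{E_k}\int_{Q\setminus U^\omega(z)}(e^{f(z)}-1)\chi_n(x,z)\,dx\,\tau(dz).
\]
Uniformly in $Q$ and $\omega$, we have $|u_Q|\le C\rho a_n^d\to0$, and thus
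$\sum_Qu_Q^2\le C^2\rho^2a_n^d=o(\rho)$. Consequently,
\[
\frac1\rho\sum_Q\log(1+u_Q)=\frac1\rho\sum_Qu_Q+o(1)
=\int(e^{f(z)}-1)\big(1-|U^\omega(z)|\big)\,\tau(dz)+o(1),
\]
uniformly in $\omega$. Since $|U^\omega(z)|=p_n^\omega(z)$, this is the claim.
\end{proof}

\section{Spatial localization}\label{sec:loc}

Let $\Lambda_n$ be the intensity measure of the connected $k$-subsets of
$\PP_n$. By the Mecke formula \cite[Theorem~4.4]{LP} and Lemma~\ref{lem:conn},
its total mass is at most $C\rho$. For $g=1$, the next lemma is essentially
\cite[Lemma~9]{D}. The general case will handle hard-core interactions.

\begin{lemma}[Deletion of clusters]\label{lem:del}
For bounded measurable functions $g,b\ge0$ on $k$-sets of particles,
\[
\E\prod_{\YY\in\II(\PP_n)}\big(g(\YY)+b(\YY)\big)
\le e^{\Lambda_n(b)}\,\E\prod_{\YY\in\II(\PP_n)}g(\YY).
\]
\end{lemma}

\begin{proof}
Every cluster is a component of the graph in which particles are adjacent when
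they meet. So distinct clusters are disjoint, and deleting some clusters
neither creates nor destroys any other cluster. Expanding the product on the
left therefore gives at most
\[
\sum_{m\ge0}\frac1{m!}\sum_{(\YY_1,\dots,\YY_m)}\ \prod_{i\le m}b(\YY_i)
\prod_{\YY\in\II(\PP_n\setminus(\YY_1\cup\dots\cup\YY_m))}g(\YY),
\]
where the inner sum runs over ordered tuples of disjoint connected $k$-subsets
of $\PP_n$. By the Mecke formula, the expectation of the inner sum is
$\Lambda_n(b)^m\,\E\prod_{\YY\in\II(\PP_n)}g(\YY)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:loc}]
Call a connected $k$-set \emph{regular} if all its members are short and start
in the same block. By Lemma~\ref{lem:conn}, the connected sets with a far
member have $\Lambda_n$-measure at most $C\rho\,\E_\Q[V;R>v_n]=o(\rho)$. In a
connected set of short particles, the starting points are within $r(2v_n+L)$
of each other. If such a set is not regular, each of its starting points lies
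within this distance of the boundary of a block. That region has volume at
most $2d(2v_n+L)/\ell_n\to0$. So these sets also have $\Lambda_n$-measure
$o(\rho)$, by Lemma~\ref{lem:conn}. Let $T_n$ be the number of clusters that
are not regular. Lemma~\ref{lem:del}, with $g=1$ and $b$ equal to $e^\theta-1$
times the indicator of not being regular, gives
\begin{equation}\label{eq:T}
\log\E e^{\theta T_n}=o(\rho)\qquad\text{for every }\theta>0.
\end{equation}

Let $Q^+$ be the union of a block $Q$ and its $3^d-1$ neighbors. Let $N_Q$ be
the number of particles starting in $Q^+$, and put $D_Q:=N_Q\one\{N_Q>k\}$. If
a regular cluster starting in $Q$ is not in $\BB_n$, then a further short
particle starts in $Q$. As clusters are disjoint, there are at most $D_Q$ such
clusters. If a member of $\BB_n$ starting in $Q$ is not a cluster, then it
meets a further short particle. This particle starts in $Q^+$ because
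$r(2v_n+L)<a_n$, so $D_Q\ge1$. Altogether,
\begin{equation}\label{eq:diff}
\rho\|\xi_n-\eta_n\|_{\mathrm{TV}}\le T_n+2\sum_QD_Q.
\end{equation}
The variable $N_Q$ is Poisson with mean $3^ds\ell_n^d\to0$. So, for every
$\theta>0$,
\[
\E e^{\theta D_Q}\le1+\sum_{j>k}\frac{(e^\theta3^ds\ell_n^d)^j}{j!}
\le1+C_\theta(s\ell_n^d)^{k+1}.
\]
Each $Q^+$ intersects at most $5^d-1$ of the others. Hence the blocks can be
split into $5^d$ classes, within each of which the $D_Q$ are independent. There
are $\rho s^{-k}\ell_n^{-d}$ blocks, so H\"older's inequality and
\eqref{eq:scales} yield
\[
\log\E e^{\theta\sum_QD_Q}\le5^{-d}\sum_Q\log\E e^{5^d\theta D_Q}
\le C'_\theta\,\rho\,s\ell_n^{dk}=o(\rho).
\]
The claim follows from this bound, \eqref{eq:T}, \eqref{eq:diff} and the
Cauchy--Schwarz inequality. Markov's inequality with $\theta\to\infty$ gives
the exponential equivalence.
\end{proof}

\section{Free energy and hard-core interactions}\label{sec:free}

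\begin{proof}[Proof of Theorem~\ref{thm:free}]
First let $g=e^f$ with $f$ bounded. We integrate Proposition~\ref{pr:poi} over
the far process, and replace $p_n^\far$ by $p_n$ using
Proposition~\ref{pr:geo}. The exceptional event is negligible, since all
exponents are $O(\rho)$ and $n/\rho\to\infty$. This gives
$\rho^{-1}\log\E e^{\rho\eta_n(f)}=\Psi_n(e^f)+o(1)$. By H\"older's inequality
and Proposition~\ref{pr:loc}, for every $q>1$,
\[
q\,\Psi_n(e^{f/q})-o(1)\le\frac1\rho\log G_n(e^f)\le\frac1q\,\Psi_n(e^{qf})+o(1).
\]
Since $\Psi_n(1)=0$ and $|\Psi_n(g)-\Psi_n(g')|\le\tau(|g-g'|)$ for all $n$,
letting $q\downarrow1$ proves the first assertion for $g=e^f$. For general
$g\ge0$ and $\eps>0$, Lemma~\ref{lem:del} gives
\[
G_n(g)\le G_n(g+\eps)\le e^{C\eps\rho}G_n(g).
\]
We apply the previous case to $g+\eps$ and let $\eps\downarrow0$.

For the second assertion, note that $-\|g\|_\infty\le1-g\le1$. Together with
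Jensen's inequality, this gives
\[
-\|g\|_\infty\,\E\tau(p_n)\le\Psi_n(g)-\tau(g-1)\le\frac1\rho\log\E e^{\rho\tau(p_n)}.
\]
Both bounds tend to zero, by Propositions~\ref{pr:geo} and \ref{pr:cost}.
\end{proof}

\section{Consequences and examples}\label{sec:ex}

\subsection{The whole sparse regime}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $\E_\Q e^{bV}<\infty$, then \eqref{eq:wV} and $\rho r^d=s^k$ bound the
expression in \eqref{eq:crit} by $C_Ms\,\E_\Q[Ve^{C_Ms^kV}]$, which tends to
zero.

Conversely, suppose that $\E_\Q e^{bV}=\infty$ for all $b>0$. By
Theorem~\ref{thm:main}, we may assume $\E_\Q V<\infty$. Choose $M$ with
$\tau(E_k^M)>0$. For the moment, keep $s>0$ fixed and put $r=(s/n)^{1/d}$. By
\eqref{eq:wV} and monotone convergence,
\[
n\E_\Q\big[w_{n,M}e^{\rho w_{n,M}/2}\big]
\ge c_Ms\,\E_\Q\big[Ve^{c_Ms^kV/2};\,r(R+L)<1/2\big]\to\infty.
\]
Choose $n_1<n_2<\cdots$ such that, for $s=1/j$ and all $n\ge n_j$, the left
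side is at least one and $\rho=ns^{k-1}\ge j$. Now let $s=1/j$ for
$n_j\le n<n_{j+1}$. This defines a sparse sequence that violates
\eqref{eq:crit}.

The assertion for $\alpha\ge d$ follows from $V\le|B_1|(R+L)^d$. The last
assertion is well known for the Wiener sausage itself (see \cite{BB}), and the
usual argument allows an added path of length $l$. Cut $[0,1]$ each time the
standard Brownian motion is at distance one from its position at the previous
cut. The times between cuts are independent copies of some $T>0$, so the
number $m$ of cuts satisfies $\P(m\ge j)\le e\,(\E e^{-T})^j$. Cut also each
time the added path completes a unit of length. On each resulting interval,
the image of $\Gamma$ has diameter bounded by a constant. Hence
$V\le C(1+m+l)$, which has an exponential moment.
\end{proof}

\subsection{The optimal scale condition}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
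The tail bound implies $\E_\Q V<\infty$. Put $R':=R+M+L$. By \eqref{eq:ball},
we have $w_{n,M}\le\tau(E_k)\min\{|B_1|(rR')^d,\kappa(rR')^\alpha\}$. Fix
$\theta<1$ and $c'\in(\theta c,c)$. Under \eqref{eq:scale}, it follows that
$\theta\rho w_{n,M}\le c'(R')^\alpha$ for large $n$. So the expression in
\eqref{eq:crit} is at most $Cs\,\E_\Q[(R')^de^{c'(R')^\alpha}]$, and this
expectation is finite by \eqref{eq:tail}.

For optimality, let $\psi\in\mathcal C_0$ have image $B_1$, and let
$\Gamma=U\psi$ with $\P(U>u)=e^{-cu^\alpha}$ for $u\ge0$. Then $R=U$. If
\eqref{eq:scale} fails, we can choose $a,M>0$, $\theta<1$, $c'>c$ and
$0<w_0<\tau(E_k^M)|\pi(B_a)|$ such that $\theta\rho w_0\ge c'(a/r)^\alpha$ for
infinitely many $n$.

Take any sequence $u_n\in[a/r,a/r+1]$, and fix $z$. Divide $[0,1]$ into
finitely many closed intervals $T$ on which $\psi$ and $z_1$ have images of
diameter at most $L/2$, and pick $t_T\in T$. For each $T$, the set
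$S_n(u_n\psi,z)$ contains the translate of $\pi(a\psi(T))$ by the vector
$(ru_n-a)\psi(t_T)-rz_1(t_T)$, whose length is at most $r(1+\|z\|)$. The sets
$\pi(a\psi(T))$ cover $\pi(B_a)$, and translation is continuous in $L^1(\T)$.
So $\liminf_n|S_n(u_n\psi,z)|\ge|\pi(B_a)|$. By Fatou's lemma, for large $n$
we have $w_{n,M}(u\psi)\ge w_0$ for all $u\in[a/r,a/r+1]$. Along the chosen
subsequence,
\[
n\E_\Q\big[w_{n,M}e^{\theta\rho w_{n,M}}\big]
\ge w_0\,e^{c'(a/r)^\alpha}\,\P(a/r\le U\le a/r+1)
=e^{(c'-c+o(1))(a/r)^\alpha}\to\infty.
\]
Thus \eqref{eq:crit} fails.
\end{proof}

\subsection{An explicit rate function}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
We have $\E_\Q V\le\E_\Q(Z+2L)^d<\infty$ and $Z/2\le R\le\sqrt d\,Z$. Let
$q_n$ be the volume of the union of the images of all far trajectories. We
first show that $\|p_n^\far-q_n\|_1$ is bounded by a deterministic null
sequence. For a cube $D$, let $D^{-u}$ be the concentric cube whose half side
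length is smaller by $u$, empty if that length is negative.

Fix $z$. There is $\beta=\beta(z)>0$ such that $\Gamma([0,1])$ is a finite
union of cubes $D$ of side at least $\beta Z$ with
$\pi(rD^{-\|z\|})\subseteq S_n(\Gamma,z)$. For $d=1$, take $D=\Gamma([0,1])$
and apply the intermediate value theorem to $\Gamma-z_1$. For $\Gamma=U\phi$,
take the cubes $D=U\phi(T)$ of a subdivision for which each $z_1(T)$ has
diameter at most $L$. Then $S_n(\Gamma,z)$ contains $\pi(r(D-z_1(t)))$ for
$t\in T$, and $D-z_1(t)\supseteq D^{-\|z\|}$.

For far particles, these cubes have half side length at least
$u:=\beta v_n/(2\sqrt d)$. Let $A$ be the union of the sets $X_i+\pi(rD^{-u})$
over all far particles and their cubes. With neighborhoods taken in the
maximum norm, we have $q_n=|A^{ru}|$ and
$|A^{r(u-\|z\|)}|\le p_n^\far(z)\le|A^{r(u+\|z\|+L)}|$ once $u>\|z\|$.
Lemma~\ref{lem:kneser} gives
\[
\big(1-\|z\|/u\big)^dq_n\le p_n^\far(z)\le\big(1+(\|z\|+L)/u\big)^dq_n.
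\]
As $u\to\infty$, the claim follows by dominated convergence. By
Proposition~\ref{pr:geo}, $p_n$ is therefore exponentially equivalent to the
constant function $q_n$.

Next we show that $(q_n)$ satisfies the LDP on $[0,1]$ with rate function
$j(q):=(c/\lambda)q^{\alpha/d}$. Fix $q\in(0,1]$ and $0<c'<c$. Put
$Y:=\min\{q,(rZ)^d\}$ and $t:=c'q^{\alpha/d-1}r^{-\alpha}$, so that
$tY\le c'Z^\alpha$. If $q_n\ge q$, then the sum of $Y$ over all particles is
at least $q$. Hence
\[
\log\P(q_n\ge q)\le-tq+n\E_\Q[e^{tY}-1]
\le-t\big(q-s\,\E_\Q[Z^de^{c'Z^\alpha}]\big).
\]
Dividing by $\rho$ and letting $c'\uparrow c$, we get
$\limsup\rho^{-1}\log\P(q_n\ge q)\le-j(q)$. This gives the upper bound,
because $j$ is nondecreasing.

For $0<q<q'<1$, the number of particles with $q<(rZ)^d\le q'$ is Poisson with
mean $n\exp\{-(c+o(1))q^{\alpha/d}r^{-\alpha}\}$. This mean is at most
$s\,\E_\Q Z^d/q\to0$. So with probability at least $e^{-\rho(j(q)+o(1))}$
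there is exactly one such particle, and it is far because $rv_n\to0$.
Independently, the images of the other trajectories have total volume at most
any given $\eps>0$ with probability at least $1-s\,\E_\Q Z^d/\eps\to1$. On
both events, $q<q_n\le q'+\eps$. Since $j$ is continuous, the lower bound
follows.

Thus $(p_n)$ satisfies the LDP with $J=j$ on the constant functions with
values in $[0,1]$, and $J=\infty$ elsewhere. Theorem~\ref{thm:mix} gives the
LDP for $(\xi_n)$. By Theorem~\ref{thm:free} and Varadhan's lemma,
\[
\frac1\rho\log G_n(g)\to\max_{q\in[0,1]}\big\{(1-q)\tau(g-1)-j(q)\big\}.
\]
The expression in braces is convex in $q$, so the maximum is attained at $q=0$
or $q=1$. The last assertion follows from the case $g=0$ and
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
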